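# A short proof of the geometric Gross–Prasad theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that, on the neutral component of the irreducible locus, the Langlands transform of the Gross–Prasad period sheaf is a spinor module. We give a simpler proof. We compute the rank at a generic local system for the dual torus, where a lowest weight argument determines it. We obtain local freeness from a Leibniz rule for Hecke functors.

## 1. Statement

Let $C$ be a smooth connected projective complex curve of genus $g\ge2$, with a fixed $\Omega_C^{1/2}$. For $n\ge4$ put
$$H=\mathrm{SO}_{n-1}\subset G=\mathrm{SO}_n\times \mathrm{SO}_{n-1},\qquad X=G/H.$$
The period sheaf is $\mathcal P=\pi_!\mathbb C$, where $\pi:\mathrm{Bun}_H\to\mathrm{Bun}_G$.

Let $\mathrm{Loc}$ be the stack of de Rham $\check G$-local systems. Its irreducible locus $Y$ is a smooth Deligne–Mumford stack. The part $Y^0$ of $Y$ lying in the neutral component of $\mathrm{Loc}$ is connected [Li]. Let
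$$\mathbb L_G:\mathrm{Dmod}(\mathrm{Bun}_G)\simeq\mathrm{IndCoh}_{\rm Nilp}(\mathrm{Loc})$$
be the geometric Langlands equivalence. Let $\Phi_G$ be its composite with the functor to $\mathrm{QCoh}(\mathrm{Loc})$; the latter functor is an equivalence over $Y$. Put $\mathcal F=\Phi_G(\mathcal P)$.

For a representation $V$ of $\check G$, write $V_C$ for the universal local system, normalized so that the fibres of $R\Gamma(C,V_C)$ lie in degrees $0,1,2$. Let $M$ be the tensor product of the two standard representations, with symplectic form $\omega_M$. On the open locus $\mathrm{Loc}^\circ\supset Y$ where $H^0$ and $H^2$ vanish, $\mathcal E=H^1(C,M_C)$ is a nondegenerate quadratic bundle.

Fix $B=TN\subset G$ and put $\Lambda=X_*(T)=X^*(\check T)$. Let $2\rho$ and $2\check\rho$ be the sums of the positive roots and coroots. Set
$$\nu=(2g-2)\check\rho,\qquad k=\langle2\rho,\nu\rangle,\qquad m=(g-1)\dim N,\qquad r=2^{(g-1)\dim M}.$$

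**Theorem.** *The complex $\mathcal F[k]|_{Y^0}$ is a vector bundle of rank $r$. The Liu–Wang Clifford action, recalled in §3, gives an isomorphism of algebras*
$$\mathrm{Cl}(\mathcal E)|_{Y^0}\xrightarrow{\ \sim\ }\underline{\mathrm{End}}(\mathcal F|_{Y^0}).$$

Since $\dim H=\dim N$, we have $k=\dim\mathrm{Bun}_H-\dim\mathrm{Bun}_{N,\check\rho(\Omega_C)}$, which is the shift in [CW].

### Previous work

The statement over all of $\mathrm{Loc}^\circ$ is a case of [BZSV, Conjecture 12.8.1]. The local theory is due to Braverman, Finkelberg and Travkin [BFT], and the Clifford action to Liu and Wang [LW]; see also [Liu].

The Theorem is due to Chen and Wang [CW], and I know of no other proof. They compute the rank at an oper. That computation uses the quantized Hitchin system, filtered $D$-modules, the degree of a relative Hitchin map, a $\Theta$-stratification and proper good moduli spaces. For local freeness they use the factorizable derived Satake equivalence, its compatibility with $\mathbb L_G$, and the deformation theory of meromorphic local systems.

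### What is new

The proof below uses none of those tools and no result of [CW].

* **The rank** is computed at a generic $\check T$-local system. The constant term of $\mathcal P$ shows that the fibre has the same lowest weight as the spinor module, with multiplicity one. Weyl symmetry then shows that it is the spinor module. The only nonzero cohomology we compute on the automorphic side is that of a point.
* **Local freeness** rests on Chen and Wang's idea that the Atiyah class is quadratic in the Clifford operators and so vanishes for degree reasons. We identify the Atiyah class differently, by a Leibniz rule whose proof is the same as that of the Clifford relation.

The only additional substantial inputs are the Eisenstein compatibility of $\mathbb L_G$ and second adjointness. As in [CW], the conjecture on the other component of $Y$ is not proved here.

## 2. Results used

**(G1)** For every connected reductive group, $\mathbb L_G$ is an equivalence. It takes the Hecke functor of $V$ to $V_C\otimes-$, compatibly with fusion, and takes compact objects to coherent complexes [GLC]. The cohomological amplitude of $\Phi_G$ is bounded on the right [GLC I, Proposition 1.8.2].

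**(G2)** Let $P$ be a parabolic with Levi $L$, and consider $\mathrm{Bun}_G\xleftarrow{p}\mathrm{Bun}_P\xrightarrow{q}\mathrm{Bun}_L$. The functor $\mathrm{Eis}=p_!q^*$ corresponds to its spectral analogue $\check p_*\check q^*$, up to a central translation of $\mathrm{Bun}_L$ and a shift on each component [GLC III, Theorem 14.2.2]. The map $\check p$ is proper.

**(G3)** We need the exact form of (G2) for $B^-$. The translation is by $\check\rho(\Omega_C)$, of degree $\nu$. The shift in degree $d$ is $\varepsilon(d)+\varepsilon(\nu)$, where $\varepsilon(d)=m+\langle2\rho,d\rangle$ is the relative dimension of $\mathrm{Bun}^d_{B^-}\to\mathrm{Bun}^d_T$. By [DG], the right adjoint of $\mathrm{Eis}$ for $B^-$ is $q_!p^*$ for $B$.

Pass to right adjoints and take the fibre at a $\check T$-local system $\sigma$. Class field theory sends degree $d$ to $\check T$-weight $-d$. So for holonomic $\mathcal K$ the part of weight $\nu-d$ is
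$$\big((\check q_*\check p^{\,!}\,\mathbb L_G\mathcal K)_\sigma\big)_{\nu-d}\cong R\Gamma_c(\mathrm{Bun}_B^d,\,p^*\mathcal K\otimes q^*\mathcal L_\sigma)[-2m-\langle2\rho,d+\nu\rangle].\tag{1}$$
Here $\check p,\check q$ refer to $\check B^-$, and $\mathcal L_\sigma$ is the rank one character local system on $\mathrm{Bun}_T$. Its pullback under modification by $\mu\in\Lambda$ at a moving point is $\mathcal L_\sigma\boxtimes\mu(\sigma)^{-1}$.

The remaining two inputs concern sheaves equivariant for $G[[t]]$ and loop rotation, with equivariant parameter $\hbar$. Write $\mathcal S_V$ for the Satake sheaves, and $\delta$ for the constant sheaf on $X[[t]]\subset X((t))$.

**(S1)** The derived Satake category is monoidally equivalent to Harish-Chandra bimodules for $U_\hbar(\check{\mathfrak g})$, with $\check{\mathfrak g}$ in degree $2$ and $\mathcal S_V\mapsto U_\hbar\otimes V$ [BF, Theorem 5]. The inclusion $\check{\mathfrak g}\subset U_\hbar$ gives $a:\mathcal S_{\check{\mathfrak g}}\to\mathcal S_{\mathbb C}[2]$. Left and right multiplication on $U_\hbar\otimes V$ differ by $\hbar$ times the action map $\mathrm{act}:\check{\mathfrak g}\otimes V\to V$. Thus
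$$a*\mathrm{id}_V-\mathrm{id}_V*a=\hbar\cdot\mathrm{act}.$$

**(S2)** One has $\mathrm{Ext}^*(\mathcal S_V*\delta,\delta)=\mathrm{Hom}_{\check G}(V,\mathfrak W)$ [BFT, Theorems 2.2.1 and 3.1.1]. Here $\mathfrak W$ is the Weyl algebra, generated over $\mathbb C[\hbar]$ by $M$ in degree $1$ with $vw-wv=\hbar\,\omega_M(v,w)$. Its product corresponds to $\phi\psi=\phi\circ(\mathrm{id}*\psi)$.

Let $c:\mathcal S_M*\delta\to\delta[1]$ correspond to $M\subset\mathfrak W$. Since $M\otimes M\to\mathfrak W^2$ is onto, there is an equivariant map $\kappa:\check{\mathfrak g}\to M\otimes M$ with
$$a*\mathrm{id}_\delta=(cc)\circ\kappa.\tag{2}$$

## 3. Two commutation relations

These sheaves and morphisms spread out over $C$, and $\hbar$ becomes a nonzero multiple of $c_1(T_C)$. We rescale $\hbar,a,c$ so that the multiple is $1$.

Over $C^2$ we use the local Hecke stack and the corresponding version of $G[[t]]\backslash X((t))$. The latter is the Beilinson–Drinfeld Grassmannian of $\mathrm{SO}_n$ modulo the arc group of $H$. An index $i\in\{1,2\}$ indicates the point at which a sheaf or morphism is placed. Fusion identifies $\mathcal S^1_V*\mathcal S^2_W$ with $\mathcal S^2_W*\mathcal S^1_V$.

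Let $\Delta$ be the inclusion of the locus over the diagonal. If $\Delta^*\mathcal B=\Delta^!\mathcal B[2]$, as holds for $\delta$ and $\mathcal S_V^2$, then a map $\phi:\Delta^*\mathcal A\to\Delta^*\mathcal B$ gives a Gysin map
$$[\phi]:\mathcal A\to\Delta_*\Delta^*\mathcal A\to\Delta_*\Delta^!\mathcal B[2]\to\mathcal B[2].$$
It satisfies $\Delta^*[\phi]=c_1(T_C)\,\phi$.

**Lemma 1.** *Over $C^2$ we have*

1. $c_1c_2-c_2c_1=[\omega_M]$ *on* $\mathcal S^1_M*\mathcal S^2_M*\delta$;
2. $a_1*\mathrm{id}-\mathrm{id}*a_1=[\mathrm{act}]$ *on* $\mathcal S^1_{\check{\mathfrak g}}*\mathcal S^2_V$.

The first relation and the method are from [LW, §4.6].

*Proof.* Each left side $b$ vanishes off the diagonal, by factorization. In the first relation the Koszul sign cancels the parity sign in the Satake commutativity constraint, since $\mathcal S_M$ is odd. Hence $b=[\phi]$ for some $\phi$ of degree $0$.

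Restrict to the diagonal. By (S2) and (S1), $c_1(T_C)\phi$ equals $c_1(T_C)\omega_M$ and $c_1(T_C)\mathrm{act}$ respectively. The equivariant Ext modules involved are free over $\mathbb C[\hbar]$ and lie in degrees $\ge0$. By Leray–Hirsch, the Ext groups over $C$ are obtained from them by applying $H^*(C)\otimes_{\mathbb C[\hbar]}-$. As $c_1(T_C)\ne0$, multiplication by it is injective in degree $0$. This determines $\phi$. ∎

To globalize, pull back to the stack of $G$-bundles on $C$ with an $H$-reduction away from the marked points. Then take the $!$-pushforward to $\mathrm{Bun}_G\times C$ or $\mathrm{Bun}_G\times C^2$. This functor sends $\delta$ to $\mathcal P\boxtimes\mathbb C$ and commutes with the Hecke action by base change. We then apply (G1) and integrate over $C$, using $R\Gamma(C,\mathbb C)[2]\to\mathbb C$.

Thus $c$ gives $\gamma:\mathcal E\otimes\mathcal F\to\mathcal F$ on $\mathrm{Loc}^\circ$. Classes in $H^1$ anticommute, so Lemma 1(1) becomes
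$$\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=\pm\int_C\omega_M(v\cup w).\tag{3}$$
After rescaling $\gamma$, this is the Clifford action.

The map $a$ acts on every object. Since $\mathcal T=R\Gamma(C,\check{\mathfrak g}_C)[1]$ is the tangent bundle of $Y$, we get a transformation of continuous functors on $\mathrm{QCoh}(Y)$:
$$A(\mathcal G):\mathcal T\otimes\mathcal G\to\mathcal G[1].$$
Integrating Lemma 1(2) over the first point gives the Leibniz rule
$$A(V_C\otimes\mathcal G)-\mathrm{id}_{V_C}\otimes A(\mathcal G)=\mathrm{ks}_V\otimes\mathrm{id}_{\mathcal G}.\tag{4}$$
This is an identity of transformations of continuous functors from $\mathrm{QCoh}(Y)$ to $\mathrm{QCoh}(Y)\otimes\mathrm{Dmod}(C)$. The map $\mathrm{ks}_V:\mathcal T\otimes V_C\to V_C[1]$ is the action of $R\Gamma(C,\check{\mathfrak g}_C)$ on $V_C$. In other words, it is the Kodaira–Spencer class of the universal family.

**Lemma 2** (the degree argument of [CW]). *$A(\mathcal F)$ vanishes after pullback to any affine scheme étale over $Y$.*

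*Proof.* Integrating $\Delta^*(c_1c_2)$ over $C$ is the same as applying the Gysin map of the diagonal and then integrating $c_1c_2$ over $C^2$. So by (2), $A(\mathcal F)$ factors through $\tau\otimes\mathrm{id}_{\mathcal F}$, where $\tau$ is the composite
$$\mathcal T\xrightarrow{\kappa}R\Gamma(C,M_C\otimes M_C)[1]\to R\Gamma(C^2,M_C\boxtimes M_C)[3]=\mathcal E^{\otimes2}[1].$$
An $\mathrm{Ext}^1$ class between vector bundles vanishes on an affine scheme. ∎

## 4. Finiteness

Call a complex *pseudo-coherent* if it is bounded above with coherent cohomology. Call a $\check T$-local system $\sigma$ *generic* if its monodromy is Zariski dense in $\check T$. Equivalently, $\mu(\sigma)$ is nontrivial for every nonzero $\mu\in\Lambda$. For such $\mu$, the cohomology of $\mu(\sigma)$ lies in degree $1$ and has dimension $2g-2$.

**Proposition 3.** *$\mathcal F$ is pseudo-coherent on an open substack of $\mathrm{Loc}$ containing $Y$ and all generic $\check T$-local systems.*

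*Proof.* **Bounded pieces.** Let $L$ be connected reductive. Let $f:\mathcal U\to\mathrm{Bun}_L$ be representable, with $\mathcal U$ of finite type and with affine diagonal. The Čech nerve $j_\bullet:U_\bullet\to\mathcal U$ of a smooth affine cover expresses $f_!\mathbb C$ as the geometric realization of the objects $f_!j_{i!}j_i^!\mathbb C$. These are compact. They are uniformly bounded above, because $j_{i!}j_i^!$ is right $t$-exact. By (G1), $\Phi_L(f_!\mathbb C)$ is pseudo-coherent.

This applies to the open substack of $\mathrm{Bun}_H$ where all Harder–Narasimhan slopes of the orthogonal bundle $E$ are at most $n(2g-2)$. It remains to find a suitable open substack of $\mathrm{Loc}$ on which $\Phi_G(\pi_!\mathbb C_\Sigma)$ vanishes for every other connected Harder–Narasimhan stratum $\Sigma$.

**The other strata are Eisenstein series.** On $\Sigma$, list the positive slopes followed by $0$. Two consecutive terms differ by more than $2g-2$. Let $F\subset E$ be the step of the filtration above this gap. It is isotropic; put $E_0=F^\perp/F$. The bundles $F$, $\Lambda^2F$ and $F\otimes E_0$ have all slopes greater than $2g-2$, so their $H^1$ vanishes.

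Let $\varpi$ be the cocharacter of $H$ with weights $1,0,-1$ on $F,E_0,F^*$. Let $P\supset L$ be the parabolic and Levi subgroups of $G$ that it defines. Let $\Sigma_0$ classify bundles in $\Sigma$ with a splitting $E=F\oplus E_0\oplus F^*$ compatible with the form. It maps to $\mathrm{Bun}_L$.

The twisted unipotent radicals of $P$ and $P\cap H$ are built from the three bundles above. Hence both
$$\Sigma_0\to\Sigma\qquad\text{and}\qquad\Sigma_0\to\Sigma_0\times_{\mathrm{Bun}_L}\mathrm{Bun}_P$$
are fibrations in affine spaces. So $\pi_!\mathbb C_\Sigma$ is a shift of $\mathrm{Eis}(\mathcal K)$, where $\mathcal K=(\Sigma_0\to\mathrm{Bun}_L)_!\mathbb C$.

**Their support.** View $\varpi$ as a character of $\check L$. Its Hecke functor at $x$ twists $F$ by $\mathcal O(\pm x)$. Since $\Sigma_0$ is stable under twisting $F$ by line bundles of degree $0$, this functor takes $\mathcal K$ to an object constant along $C$. So for each $\check L$-local system $\sigma'$, the complex $\Phi_L(\mathcal K)_{\sigma'}\otimes\varpi(\sigma')$ is constant along $C$. By Nakayama's lemma, $\Phi_L(\mathcal K)$ is supported where $\varpi(\sigma')$ is trivial. The same holds for central translates of $\mathcal K$.

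By (G2), $\Phi_G(\pi_!\mathbb C_\Sigma)$ is therefore supported on the closed set
$$\check p\big(\check q^{-1}\{\sigma':\varpi(\sigma')\text{ is trivial}\}\big).$$
Only finitely many such sets occur, and they miss $Y$. They also miss each generic $\sigma$. Indeed, a $\check P$-reduction of $\sigma$ is a $\check T$-fixed point of $\check G/\check P$, so $\varpi(\sigma')=\mu(\sigma)$ for a Weyl conjugate $\mu\ne0$ of $\varpi$. Take the complement of these sets. ∎

## 5. Local freeness

**Proposition 4.** *Every cohomology sheaf of $\mathcal F|_Y$ is a vector bundle.*

*Proof.* Fix a faithful representation $V$ and a point $y\in C$. Let $u:U=\mathrm{Spec}\,R\to Y$ be étale, with $T_U$ and $u^*V_y$ trivialized.

Transformations $\mathrm{id}\to\mathrm{id}[1]$ of continuous functors on $D(R)$ form the group $\mathrm{Ext}^1_{R\otimes R}(R,R)=\mathrm{Der}(R)$. The transformation $\partial_\xi$ attached to a vector field $\xi$ records the first order deformation of an object along $\xi$. On a bounded above complex of free modules it is $\pm\xi(\mathsf d)$, the entrywise derivative of the differential. We fix its sign so that $\partial_\xi(u^*V_C)=\mathrm{ks}_V(\xi)$.

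For $\mathcal N\in D(R)$ define
$$A_\xi:u_*\mathcal N\xrightarrow{\xi}u_*(T_U\otimes\mathcal N)=\mathcal T\otimes u_*\mathcal N\xrightarrow{A}u_*\mathcal N[1].$$

**Step 1: $A_\xi=u_*\partial_\eta$ for some $\eta$.** This step is needed only because $Y$ has stabilizers. The affine scheme $K=U\times_YU$ is a disjoint union $U\sqcup K'$, where $U$ is the identity section. By adjunction $A_\xi$ is an element $\alpha$ of the $\mathcal O(K)$-module $\mathrm{Ext}^1_{R\otimes R}(\mathcal O(K),R)$. We must show that its $K'$-component vanishes.

Restrict (4) to $y$ and take $\mathcal G=u_*\mathcal N$. The right side vanishes, because it comes from an $\mathrm{Ext}^1$ class between vector bundles on the affine scheme $U$. The two terms on the left are each $\alpha\cdot\mathrm{Id}$, taken in the two trivializations of $V_y$ on $K$. So if $\mathsf h$ is the transition matrix, the entries of $\mathsf h-1$ kill $\alpha$.

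The ideal of the diagonal in $U\times U$ also kills $\alpha$. These two ideals have no common zero on $K'$, since an automorphism of a local system that acts trivially on $V_y$ is the identity. This proves Step 1.

**Step 2: $\eta=\xi$.** Apply (4) to $\mathcal G=u_*R$. We have $\partial_\eta(R)=0$. The functor $u_*$ is faithful, since $\mathrm{id}$ is a summand of $u^*u_*$. Hence $\mathrm{ks}_V(\eta)=\mathrm{ks}_V(\xi)$. As $\check{\mathfrak g}$ is a direct summand of $\mathrm{End}\,V$, we get $\eta=\xi$.

**Step 3.** Naturality of $A$ for $\mathcal F\to u_*u^*\mathcal F$ now identifies $\partial_\xi(u^*\mathcal F)$ with $u^*A(\mathcal F)$ evaluated on $\xi$. This is zero by Lemma 2.

Localize at a closed point. By Proposition 3, $u^*\mathcal F$ is represented by a minimal bounded above complex of finite free modules. The entries of its differential $\mathsf d$ generate a proper ideal $I$. Each $\xi(\mathsf d)$ is null-homotopic, so its entries lie in $I$. Thus $I$ is stable under all derivations. A nonzero element of $I$ of least vanishing order would have a derivative of smaller order. Hence $I=0$ and $\mathsf d=0$. ∎

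## 6. The fibre at a generic $\check T$-local system

We combine a support bound with Weyl symmetry, in the spirit of the unramified computations in [CS, KMS]. The mapping stack below appears in [SW], and the space of $\check B$-deformations in [BG].

**Lemma 5.** *$B$ has finitely many orbits on $X$. One is open with trivial stabilizer. Every other stabilizer contains a nontrivial torus.*

*Proof.* Write $\mathbb C^n=V\oplus\mathbb Ce$ with $H=\mathrm{SO}(V)$. We must study the $H$-orbits on pairs of Borel subgroups $B'\subset\mathrm{SO}_n$ and $B''\subset H$. The stabilizer is $B'\cap B''$. We use induction from the trivial case $n=2$. For $n\ge3$, giving $B'$ amounts to giving an isotropic line $\ell$ and a Borel subgroup of $\mathrm{SO}(\ell^\perp/\ell)$.

Suppose $\ell\subset V$. Then $B''$ and the stabilizer of $\ell$ in $H$ share a maximal torus. This torus contains a $\mathbb G_m$ that scales $\ell$ and acts trivially on $\ell^\perp/\ell$. That $\mathbb G_m$ lies in $B'\cap B''$.

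On the remaining dense open set, $\ell=\mathbb C(e+v)$ for a unique $v\in V$ with $(v,v)=-(e,e)$. The group $H$ is transitive on such $v$. Its stabilizer is $\mathrm{SO}(V_1)$, where $V_1=v^\perp\cap V\cong\ell^\perp/\ell$. So the orbits and stabilizers here are those for the pair $\mathrm{SO}(V_1)\subset\mathrm{SO}(V)$, and induction applies.

An open Borel orbit implies that there are finitely many orbits [Br]. ∎

Put $Z^d=\mathrm{Bun}_B^d\times_{\mathrm{Bun}_G}\mathrm{Bun}_H$. This is the finite type stack of maps $C\to B\backslash X$ of degree $d$. We also write $\mathcal L_\sigma$ for the pullback of $\mathcal L_\sigma$ to it.

**Lemma 6.** *There is a dominant character $\chi$ of $T$ such that, for all generic $\sigma$,*
$$R\Gamma_c(Z^0,\mathcal L_\sigma)=\mathbb C,\qquad R\Gamma_c(Z^d,\mathcal L_\sigma)=0\quad\text{if }d\ne0\text{ and }\langle\chi,d\rangle\ge0.$$

*Proof.* Stratify $Z^d$ by the orbit $O$ containing the image of the generic point of $C$. Since $X$ is affine, Lie–Kolchin gives a $B$-eigenfunction $f_O$ on $\overline O$ whose nonvanishing locus is $O$. For $z\in Z_O^d$, the section $z^*f_O$ defines an effective divisor $D(z)$ on $C$.

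For the open orbit, $f_O$ is a highest weight vector in $\mathcal O(X)$. Let $\chi$ be its weight. Then $\deg D(z)=-\langle\chi,d\rangle$. If $\langle\chi,d\rangle\ge0$, the map $z$ must land in $B\backslash O=\mathrm{pt}$. So for such $d$ this stratum is a point if $d=0$ and is empty otherwise.

We claim that any other orbit $O=B/S$ contributes zero in every degree. By base change along $z\mapsto D(z)$, it suffices to treat the fibre $Z^d_{O,D}$ over a fixed divisor $D$. On $C^\circ=C\setminus D$, a point of this fibre is an $S$-bundle.

Write $S=S_u\rtimes S_0$, with $S_u$ unipotent and $S_0$ diagonalizable. By Lemma 5, $S_0$ has a nonzero cocharacter $\mu$, and its image in $\Lambda$ is nonzero. Modifying the $S$-bundle by $\mu$ at a point of $C^\circ$ gives a Hecke correspondence
$$Z^d_{O,D}\times C^\circ\longleftarrow\mathrm{Hk}\longrightarrow Z^{d+\mu}_{O,D}\times C^\circ .$$
The two maps are fibrations with fibres $S[[t]]\,t^{\pm\mu}S[[t]]/S[[t]]$. These are orbits of $S_u[[t]]$, hence affine spaces. The two pullbacks of $\mathcal L_\sigma$ differ by $\mu(\sigma)^{-1}$. Pushing forward to $C^\circ$ gives, up to a shift,
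$$R\Gamma_c(Z^d_{O,D},\mathcal L_\sigma)\otimes\mu(\sigma)^{-1}\cong R\Gamma_c(Z^{d+\mu}_{O,D},\mathcal L_\sigma)\otimes\mathbb C_{C^\circ}.$$
Since $\mu(\sigma)$ has nontrivial monodromy on $C^\circ$, both sides vanish. ∎

Let $\mathcal C\subset\Lambda$ be the monoid generated by the positive coroots and by all $\lambda$ with $\langle\chi,\lambda\rangle>0$. A nonempty sum of generators is never zero, as one sees by pairing first with $\chi$ and then with $\rho$.

**Lemma 7.** *For generic $\sigma$, the $\check T$-weights of $H^*(\mathcal F_\sigma)$ lie in $-\nu+\mathcal C$. The weight $-\nu$ occurs exactly once, in cohomological degree $k$.*

*Proof.* Let $Q$ be the fibre of $\check q:\mathrm{Loc}_{\check B^-}\to\mathrm{Loc}_{\check T}$ at $\sigma$. By genericity it is a tower of affine bundles with fibres $H^1(C,\check\alpha(\sigma)^{-1})$, for $\check\alpha>0$. It is thus a smooth affine variety, and a cocharacter of $\check T$ contracts it to the split local system. So it is equivariantly isomorphic to its tangent space $H^1(C,\check{\mathfrak n}^-_\sigma)$. In particular the weights of $Q^*$ are positive coroots.

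Near $Q$, the relative tangent complex of $\check p$ is $H^1(C,(\check{\mathfrak g}/\check{\mathfrak b}^-)_C)[-1]$. This $H^1$ is a vector bundle of rank $2m$, and its determinant has weight $2\nu$ at the origin. So $\check p$ is quasi-smooth there. On $Q$, the functor $\check p^{\,!}$ is therefore $\check p^{\,*}[-2m]$ twisted by the character $2\nu$.

Put $\Xi=R\Gamma(Q,\mathcal F|_Q)$. Formula (1) and base change give
$$\Xi_{-\nu-d}\cong R\Gamma_c(Z^d,\mathcal L_\sigma)[-k-\langle2\rho,d\rangle].$$
By Lemma 6, both assertions hold for $\Xi$. The Koszul resolution of $0\in Q$ gives a finite filtration of $\mathcal F_\sigma$ with pieces $\Xi\otimes\Lambda^jQ^*[j]$. For $j>0$ their weights lie in $-\nu+(\mathcal C\setminus\{0\})$. So both assertions hold for $\mathcal F_\sigma$. ∎

*Check of conventions.* The Whittaker sheaf has transform $\mathcal O$, and the extreme term of its constant term is a point in degree $d=-\nu$. Formula (1) places this term in weight $2\nu$ and cohomological degree $2m$. That is exactly where the generator of $\check p^{\,!}\mathcal O|_Q$ lies.

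**Proposition 8.** *For generic $\sigma$, we have $\mathcal F_\sigma\cong\mathbb C^r[-k]$.*

*Proof.* Let $\pm e_i$ and $\pm f_j$ be the weights of the standard representations of the duals of $\mathrm{SO}_n$ and $\mathrm{SO}_{n-1}$. Order them by $e_1>f_1>e_2>f_2>\cdots>0$. The positive weights of $M$ span a Lagrangian $M^+$. They are $e_i\pm f_j$ for $i\le j$, and $f_j\pm e_i$ for $j<i$. With $s=\lfloor n/2\rfloor$ and $s'=\lfloor(n-1)/2\rfloor$, their sum is
$$\sum_i2(s'-i+1)e_i+\sum_j2(s-j)f_j=2\check\rho.\tag{5}$$
The equality is the usual formula for the sums of positive roots in types $C$ and $D$.

No weight of $M$ is zero, so $\sigma\in\mathrm{Loc}^\circ$. We have $\mathrm{Cl}(\mathcal E_\sigma)=\mathrm{End}(\mathbb S)$ equivariantly, where
$$\mathbb S=\Lambda^\bullet H^1(C,M^+_\sigma)\otimes\mathbb C_{-\nu}$$
is the spinor module, placed in degree $0$. It has dimension $r$ and contains the weight $-\nu$. By (5) its character is
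$$\prod_{\theta\in M^+}(e^\theta+2+e^{-\theta})^{g-1},$$
which is Weyl invariant. By (3), $H^*(\mathcal F_\sigma)=\mathbb S\otimes J$ for a graded representation $J$ of $\check T$.

Let $\lambda$ be a weight of $J$, and let $w$ be in the Weyl group. Then $\lambda-w^{-1}\nu$ is a weight of $H^*(\mathcal F_\sigma)$. The $\check T$-local system $w\sigma$ is generic and induces the same $\check G$-local system as $\sigma$. So $w\lambda-\nu$ is a weight of $H^*(\mathcal F_{w\sigma})$, and Lemma 7 gives $w\lambda\in\mathcal C$.

Since $G$ is semisimple, $\sum_w w\lambda=0$. Hence $\lambda=0$. Thus $J$ has only the weight zero. The last assertion of Lemma 7 now shows that $J$ is one-dimensional and lies in degree $k$. ∎

## 7. Proof of the Theorem

Choose a surjection from $\pi_1(C)$ onto the free group on two generators. By Riemann–Hilbert, $\check G^2$ then parametrizes a connected analytic family of local systems, which contains the trivial one.

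Irreducible local systems are dense in this family. Indeed, the pairs lying in a conjugate of a proper parabolic $\check P$ form a set of dimension at most $\dim\check G+\dim\check P<2\dim\check G$. The family also contains a generic $\check T$-local system $\sigma$. Therefore every open neighbourhood of $\sigma$ meets $Y^0$.

Pull $\mathcal F$ back to the classical truncation of a smooth chart at $\sigma$. By Propositions 3 and 8, its minimal resolution over the local ring is a free module of rank $r$ in degree $k$. So for each $i$ there is a neighbourhood on which its $i$-th cohomology sheaf is free, of rank $r$ if $i=k$ and of rank $0$ otherwise. The image of this neighbourhood meets $Y^0$, over which the chart is already classical.

By Proposition 4 and the connectedness of $Y^0$, these ranks hold on all of $Y^0$. Thus $\mathcal F[k]|_{Y^0}$ is a vector bundle of rank $r$.

Relation (3) now defines a map $\mathrm{Cl}(\mathcal E)|_{Y^0}\to\underline{\mathrm{End}}(\mathcal F|_{Y^0})$ of algebra bundles, both of rank $r^2$. The fibres of the source are simple algebras. So the map is injective on every fibre, and hence is an isomorphism. ∎

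## References

* [BZSV] D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, *Relative Langlands duality*, arXiv:2409.04677.
* [BF] R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, arXiv:0707.3799.
* [BFT] A. Braverman, M. Finkelberg, R. Travkin, *Orthosymplectic Satake equivalence*, arXiv:1912.01930.
* [BG] A. Braverman, D. Gaitsgory, *Deformations of local systems and Eisenstein series*, Geom. Funct. Anal. 17 (2008).
* [Br] M. Brion, *Quelques propriétés des espaces homogènes sphériques*, Manuscripta Math. 55 (1986).
* [CS] W. Casselman, J. Shalika, *The unramified principal series of $p$-adic groups II*, Compositio Math. 41 (1980).
* [CW] K. Chen, Z. Wang, *Gross–Prasad conjecture in geometric Langlands*, arXiv:2610.36377.
* [DG] V. Drinfeld, D. Gaitsgory, *Geometric constant term functor(s)*, arXiv:1311.2071.
* [GLC] D. Arinkin, D. Beraldo, J. Campbell, L. Chen, J. Færgeman, D. Gaitsgory, K. Lin, S. Raskin, N. Rozenblyum (in various combinations), *Proof of the geometric Langlands conjecture I–V*, 2024. Part I is arXiv:2405.03599; Part III is arXiv:2409.07051.
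* [KMS] S. Kato, A. Murase, T. Sugano, *Whittaker–Shintani functions for orthogonal groups*, Tohoku Math. J. 55 (2003).
* [Li] J. Li, *The space of surface group representations*, Manuscripta Math. 78 (1993).
* [Liu] S. Liu, *Automorphic commutator relations in relative geometric Langlands*, arXiv:2610.05781.
* [LW] S. Liu, Z. Wang, *Higher period integrals and derivatives of $L$-functions*, arXiv:2504.00275.
* [SW] Y. Sakellaridis, J. Wang, *Intersection complexes and unramified $L$-factors*, J. Amer. Math. Soc. 35 (2022).
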